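\documentclass[12pt,notitlepage]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\mz}{\mathbb{Z}}
\newcommand{\mr}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\Si}{\mathfrak{S}}

\theoremstyle{plain}
\newtheorem{mytheo}{Theorem}[section]
\newtheorem{myprop}[mytheo]{Proposition}
\newtheorem{mylemma}[mytheo]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title{A geometric proof of the cuspidal large sieve for $SL_3(\mathbb{Z})$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Young's large sieve inequality for Hecke-Maass cusp forms on $SL_3(\mathbb{Z})$, and sharpen his bound $(T^5+N+T^2N^{2/3})^{1+\varepsilon}$ to $T^3+N+T^2N^{2/3}$. A count of primitive lattice vectors takes the place of both the Kuznetsov formula and the Rankin-Selberg functional equation.
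\end{abstract}

\maketitle

\section{Introduction}
Large sieve inequalities measure how close the Hecke eigenvalues in a family of automorphic forms come to being orthogonal. Sharp inequalities are available for several basic families on $GL_1$ and $GL_2$ \cite[Chapter 7]{IK}. The spectral family on $SL_3(\mz)$ has been studied in \cite{Blomer, Young1, BB, Young2}, and general families on $GL_n$ in \cite{DK, PT}, among other works.

To state the results we need some notation. A Hecke-Maass cusp form $F$ on $SL_3(\mz)$ has Hecke eigenvalues $\lambda_F(m,n)$ and Langlands parameters $\mu_F=(\mu_1(F),\mu_2(F),\mu_3(F))$, the latter defined up to permutation. Put
\begin{equation}
\label{eq:omega}
L(s,F\otimes\overline{F})=\zeta(3s)\sum_{m,n\geq 1}\frac{|\lambda_F(m,n)|^2}{(m^2n)^s},
\qquad
\omega_F=\operatorname{Res}_{s=1}L(s,F\otimes\overline{F}).
\end{equation}
Fix a compact subset $\Omega$ of the plane $t_1+t_2+t_3=0$ in $\mr^3$ that avoids the walls $t_j=t_k$. Let $T\geq 1$, and let $B\subset T\Omega$ be a box of bounded sidelength. We write $\F$ for the finite set of cusp forms $F$, taken up to scalars, whose parameters can be ordered so that $\mu_F\in iB$. This is the family called $\F_1^{\mathrm{cusp}}$ in \cite{Young2}. (Asking only that $\operatorname{Im}\mu_F\in B$ gives the same set, because the unitarity condition $\{\mu_j\}=\{-\overline{\mu_j}\}$ forces parameters with distinct imaginary parts to be purely imaginary.) Implied constants may depend on $\Omega$ and on the bound for the sidelength, and $|{\bf a}|$ denotes the $\ell^2$ norm.

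Using the $GL_3$ Kuznetsov formula, Blomer and Buttcane \cite{BB} proved a large sieve inequality for $\F$ with constant $(T^3+T^2N)^{1+\varepsilon}$. Their estimate includes the Eisenstein series, which make a large contribution to long sums. Young showed that the cusp forms alone do better once $N$ exceeds $T^{3+\varepsilon}$.

\begin{mytheo}[{\cite[Theorem 1.2]{Young2}}]
\label{thm:Young}
For $N\geq 1$ and $\varepsilon>0$,
\begin{equation}
\sum_{F\in\F}\frac{1}{\omega_F}\Big|\sum_{N\leq n\leq 2N}a_n\lambda_F(1,n)\Big|^2
\ll_\varepsilon (T^5+N+T^2N^{2/3})^{1+\varepsilon}|{\bf a}|^2.
\end{equation}
\end{mytheo}

Young dualizes, applies the functional equation of $L(s,F\otimes\overline{G})$, and separates variables in the gamma factors. He then compares three norms by means of the Hecke relations and a bound of Li \cite{Li}, and finishes with the theorem of Blomer and Buttcane. The proof given here keeps only the first of these steps, and it yields more.

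\begin{mytheo}
\label{thm:main}
For $N\geq 1$ and any complex numbers $a_{m,n}$,
\begin{equation}
\label{eq:main}
\sum_{F\in\F}\frac{1}{\omega_F}\Big|\sum_{m^2n\leq N}a_{m,n}\lambda_F(m,n)\Big|^2
\ll (T^3+N+T^2N^{2/3})\,|{\bf a}|^2.
\end{equation}
\end{mytheo}

Theorem \ref{thm:Young} follows on replacing $N$ by $2N$ and taking ${\bf a}$ supported on $m=1$, $N\leq n\leq 2N$. With $M=T^3$, the constant in \eqref{eq:main} reads $M+N+(MN)^{2/3}$. This is exactly the shape of Heath-Brown's cubic large sieve \cite{HB}, whose kinship with the present problem was pointed out in \cite[Section 6]{Young2}.

The idea is to read the dual of \eqref{eq:main} as a bound for the Fourier coefficients of a single function $f$, a linear combination of the forms in $\F$, on the space of lattices of covolume $1$ in $\mr^3$. Unfolding bounds the sum of the squared coefficients by $T^3\int|f|^2E_R$, where $E_R$ counts the primitive lattice vectors of length at most $R\asymp N^{1/3}/T$. These vectors span at most a line, or a plane, or all of $\mr^3$. Accordingly their number is $O(1)$, $O(YR^2)$ or $O(R^3)$, where $Y$ is the height of the lattice in the cusp. Since $f$ is cuspidal, Poincar\'e's inequality shows that $Y\ll T$ on average against $|f|^2$. The three cases then produce the terms $T^3$, $T^2N^{2/3}$ and $N$.

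The ingredients have precedents. On $GL_2$, Fourier coefficients are bounded through Parseval's identity and a count of translates in \cite[Theorem 3.2]{Iwaniec}, and Duke \cite{Duke} combined this device with duality to get a large sieve inequality for forms of weight one. The use of Poincar\'e's inequality in a cusp is familiar from Lax and Phillips \cite{LP}. Brumley and Templier \cite{BT} vary $s$ in Stade's formula to locate the mass of a Whittaker function, as we do in Lemma \ref{lemma:test}. That formula, an identity between special functions, is the only result we quote beyond textbook material.

\section{Preliminaries}
\subsection{Maass forms on $SL_3(\mz)$}
The facts in this subsection are standard; see \cite[Chapters 1 and 6]{Goldfeld}. Each point of $\h=GL_3(\mr)/O_3(\mr)\mr^\times$ has a unique representative
\[
z=xy,\qquad
x=\begin{pmatrix}1&x_2&x_3\\&1&x_1\\&&1\end{pmatrix},\qquad
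y=\begin{pmatrix}y_1y_2&&\\&y_1&\\&&1\end{pmatrix},\qquad y_1,y_2>0,
\]
and $\det z=\det y=y_1^2y_2$ always refers to this representative. The invariant measure is $dz=dx\,d^*y$, with $d^*y=(y_1y_2)^{-3}dy_1dy_2$. The group $SL_3(\mz)$ acts faithfully on $\h$. Let $X$ be the quotient, and $\|\cdot\|$ the norm of $L^2(X)$. The Siegel set
\[
\Si=\{z:\ |x_1|,|x_2|,|x_3|\leq 1/2,\ \ y_1,y_2\geq\sqrt{3}/2\}
\]
meets every orbit at least once and at most $O(1)$ times \cite[\S\S 1, 4]{Borel}. Hence
\begin{equation}
\label{eq:Siegel}
\int_{\Si}g\,dz\asymp\int_X g\,dz\qquad\text{for measurable } g\geq 0 \text{ on } X.
\end{equation}

Let $\V$ be the span of $\F$. Its elements decay rapidly on $\Si$, as do their derivatives, and cuspidality says that
\begin{equation}
\label{eq:cuspidal}
\int_{-1/2}^{1/2}\int_{-1/2}^{1/2}f(xy)\,dx_3\,dx_j=0\qquad(f\in\V,\ j=1,2).
\end{equation}
The forms $F\in\F$ are pairwise orthogonal, with Laplace eigenvalues $1-\frac12\sum_j\mu_j(F)^2\ll T^2$. If $\nabla$ is the gradient for the invariant metric, Green's identity therefore gives
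\begin{equation}
\label{eq:energy}
\int_X|\nabla f|^2dz\ll T^2\|f\|^2\qquad(f\in\V).
\end{equation}

Let $W_F(y)=W_F(y_1,y_2)$ be the Whittaker function with parameter $\mu_F$, in the normalization denoted $\tilde W$ in \cite[Section 2]{Blomer}. We scale $F$ so that for $m\geq 1$ and $n\neq 0$,
\begin{equation}
\label{eq:Fourier}
\int_{[0,1]^3}F(xy)e(-mx_1-nx_2)\,dx=\frac{\lambda_F(m,|n|)}{m|n|}\,W_F(my_1,|n|y_2).
\end{equation}

\subsection{Whittaker functions}
For $F,G\in\F$ and $s>0$ set
\[
I_s(F,G)=\int W_F(y)\overline{W_G(y)}(\det y)^s\,d^*y,
\qquad
g_F=\prod_{j<k}\Big|\Gamma\Big(\frac{1+\mu_j(F)-\mu_k(F)}{2}\Big)\Big|.
\]
Integrals in $y$ are over $(0,\infty)^2$ unless otherwise indicated.

\begin{mylemma}[Stade's formula]
The integral $I_s(F,G)$ converges absolutely, and
\begin{equation}
\label{eq:Stade}
|I_s(F,G)|=\frac{\pi^{3-3s}}{4\,\Gamma(3s/2)\,g_F\,g_G}\prod_{j,k=1}^3\Big|\Gamma\Big(\frac{s+\mu_j(F)-\mu_k(G)}{2}\Big)\Big|.
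\end{equation}
\end{mylemma}
The formula is \cite[Theorem 1.1]{Stade}, as recorded in \cite[Proposition 2]{Blomer}. Convergence follows from the bound $W_F(y)\ll_{F,c_1,c_2}y_1^{1-c_1}y_2^{1-c_2}$, valid for all $c_1,c_2>0$ \cite[Proposition 1]{Blomer}.

We use \eqref{eq:Stade} to find one test function, supported where $\det y\gg T^3$, that detects every $W_F$.

\begin{mylemma}
\label{lemma:test}
For fixed $s>0$ and all $F,G\in\F$,
\begin{equation}
\label{eq:size}
|I_s(F,G)|\asymp T^{3s-3}.
\end{equation}
Moreover, there are a number $D\asymp T^3$ and a function $\psi$ supported on $\det y\geq D$ such that
\begin{equation}
\label{eq:test}
\int|\psi|^2d^*y\ll T^3,
\qquad\text{and}\qquad
\Big|\int W_F\overline{\psi}\,d^*y\Big|\gg 1\quad\text{for all }F\in\F.
\end{equation}
\end{mylemma}

\begin{proof}
Stirling's formula gives $|\Gamma(\frac{s+it}{2})|\asymp(1+|t|)^{(s-1)/2}e^{-\pi|t|/4}$ for real $t$. Since $\mu_F-\mu_G=O(1)$, the three factors in \eqref{eq:Stade} with $j=k$ are $\asymp 1$. Each of the other six is $\asymp T^{(s-1)/2}e^{-\pi|\mu_j(F)-\mu_k(F)|/4}$, and the product of these six exponentials is $\asymp g_Fg_G$. This proves \eqref{eq:size}.

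Now fix any $G\in\F$ (we may assume that $\F$ is nonempty), and let $D=\delta T^3$ with $\delta>0$ to be chosen. Put $\psi(y)=W_G(y)\det y$ if $\det y\geq D$, and $\psi(y)=0$ otherwise. Then $\int|\psi|^2d^*y\leq I_2(G,G)\ll T^3$. On the discarded region, $\det y\leq D^{1/2}(\det y)^{1/2}$. By Cauchy's inequality and \eqref{eq:size},
\[
\Big|I_1(F,G)-\int W_F\overline{\psi}\,d^*y\Big|
\leq D^{1/2}\,I_{1/2}(F,F)^{1/2}\,I_{1/2}(G,G)^{1/2}\ll\delta^{1/2}.
\]
As $|I_1(F,G)|\gg 1$, a sufficiently small constant $\delta$ gives \eqref{eq:test}.
\end{proof}

\section{Unfolding}
To $z\in\h$ we attach the lattice of row vectors $\Lambda_z=(\det z)^{-1/3}\mz^3z$, which has covolume $1$. Let $\Lambda_z^{\mathrm{prim}}$ be its set of primitive vectors. The next lemma is the classical Rankin-Selberg unfolding, with an arbitrary weight.

\begin{mylemma}
\label{lemma:unfold}
Let $f=\sum_{F\in\F}c_FF$, and let $\phi\geq 0$ be measurable on $(0,\infty)$. Then
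\begin{equation}
\label{eq:unfold}
\int_X|f(z)|^2\sum_{v\in\Lambda_z^{\mathrm{prim}}}\phi(|v|^{-3})\,dz
=2\sum_{m,n\geq 1}\int\Big|\sum_{F\in\F}c_F\lambda_F(m,n)W_F(y)\Big|^2\phi\Big(\frac{\det y}{m^2n}\Big)d^*y.
\end{equation}
\end{mylemma}

\begin{proof}
Let $P\subset SL_3(\mz)$ be the group of matrices with bottom row $(0,0,1)$, and $U\subset P$ the upper triangular unipotent subgroup. The map $\gamma\mapsto v=(\det z)^{-1/3}(0,0,1)\gamma z$ is a bijection from $P\backslash SL_3(\mz)$ to $\Lambda_z^{\mathrm{prim}}$. The representative of the point $\gamma z$ is scaled to have bottom row of length $1$, so its determinant is $|v|^{-3}$. Thus the left side of \eqref{eq:unfold} is $\int_{P\backslash\h}|f|^2\phi(\det z)\,dz$.

We have $P=SL_2(\mz)\ltimes\mz^2$, where $\mz^2$ translates $(x_3,x_1)$. Let $f=\sum_{k\in\mz^2}f_k$ be the Fourier series in these two variables, $f_k$ being the term of frequency $k$. Then $f_0=0$ by \eqref{eq:cuspidal}, and $f_{k\gamma}(z)=f_k(\gamma z)$ for $\gamma\in SL_2(\mz)$. Each $k\neq 0$ equals $(0,m)\gamma$ for a unique $m\geq 1$ and a unique class $\gamma\in(U\cap SL_2(\mz))\backslash SL_2(\mz)=U\backslash P$. Parseval's identity in $(x_3,x_1)$ turns the integral into
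\[
\int_{P\backslash\h}\sum_{m\geq 1}\sum_{\gamma\in U\backslash P}|f_{(0,m)}(\gamma z)|^2\phi(\det z)\,dz
=\sum_{m\geq 1}\int\!\int_{[0,1]^3}|f_{(0,m)}(xy)|^2\,dx\,\phi(\det y)\,d^*y.
\]
Now apply Parseval's identity in $x_2$. The zero frequency vanishes by \eqref{eq:cuspidal}, and the frequencies $\pm n$ are given by \eqref{eq:Fourier}. The substitution $(y_1,y_2)\to(y_1/m,y_2/n)$ cancels the factor $(mn)^{-2}$ and gives \eqref{eq:unfold}.
\end{proof}

\begin{mylemma}
\label{lemma:norm}
For $F\in\F$ we have $\|F\|^2\ll\omega_F$.
\end{mylemma}

\begin{proof}
Take $f=F$ and $\phi(t)=t^s$ with $s>1$ in \eqref{eq:unfold}, and multiply by $\zeta(3s)$. By \eqref{eq:omega},
\[
\int_X|F(z)|^2\sum_{0\neq v\in\Lambda_z}|v|^{-3s}\,dz=2I_s(F,F)L(s,F\otimes\overline{F}).
\]
Since $\Lambda_z$ has covolume $1$, we have $(s-1)\sum_{v\neq 0}|v|^{-3s}\to 4\pi/3$ as $s\to 1^+$. Fatou's lemma gives $\frac{4\pi}{3}\|F\|^2\leq 2I_1(F,F)\,\omega_F\ll\omega_F$.
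\end{proof}

\section{Lattice points}
Let $E_R(z)$ be the number of $v\in\Lambda_z^{\mathrm{prim}}$ with $|v|\leq R$. The goal of this section is the following estimate.

\begin{myprop}
\label{prop:average}
For $f\in\V$ and $R>0$,
\begin{equation}
\int_X|f|^2E_R\,dz\ll(1+TR^2+R^3)\|f\|^2.
\end{equation}
\end{myprop}

It follows from two lemmas, in which $Y=\max(y_1,y_2)$.

\begin{mylemma}
\label{lemma:count}
For $z\in\Si$ we have $E_R(z)\ll 1+YR^2+R^3$.
\end{mylemma}

\begin{proof}
Let $t_1,t_2,t_3$ be the diagonal entries of $(\det y)^{-1/3}y$. Then $t_1t_2t_3=1$ and $t_1=y_1^{1/3}y_2^{2/3}\leq Y$, and on $\Si$ we have $t_1\gg t_2\gg t_3$. The vectors of $\Lambda_z$ are
\[
\big(at_1,\ (b+ax_2)t_2,\ (c+bx_1+ax_3)t_3\big),\qquad a,b,c\in\mz.
\]
Consider the primitive ones of length at most $R$. If one of them has $a\neq 0$, then $R\geq t_1$, and their number is $\ll\prod_j(1+R/t_j)\ll R^3$. If all have $a=0$ but one has $b\neq 0$, then $R\geq t_2$, and their number is $\ll(1+R/t_2)(1+R/t_3)\ll t_1R^2\leq YR^2$. Otherwise only $(a,b,c)=(0,0,\pm 1)$ can occur.
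\end{proof}

\begin{mylemma}
\label{lemma:height}
For $f\in\V$ we have $\int_{\Si}Y^2|f|^2dz\ll T^2\|f\|^2$.
\end{mylemma}

\begin{proof}
Write $\partial_j=\partial/\partial x_j$, and let $e_{jk}$ be the matrix units. The velocities at $t=0$ of the curves $z(I+te_{23})$, $z(I+te_{12})$ and $z(I+te_{13})$ in $\h$ are
\[
y_1(\partial_1+x_2\partial_3),\qquad y_2\partial_2,\qquad y_1y_2\partial_3.
\]
Their lengths do not depend on $z$, since $z$ acts as an isometry. It follows that on $\Si$,
\[
y_j^2\big(|\partial_jf|^2+|\partial_3f|^2\big)\ll|\nabla f|^2\qquad(j=1,2).
\]
With the other three coordinates fixed, $f$ has mean zero on the square $|x_j|,|x_3|\leq 1/2$, by \eqref{eq:cuspidal}. Poincar\'e's inequality on this square gives
\[
y_j^2\iint|f|^2\,dx_j\,dx_3
\leq\frac{y_j^2}{\pi^2}\iint\big(|\partial_jf|^2+|\partial_3f|^2\big)\,dx_j\,dx_3
\ll\iint|\nabla f|^2\,dx_j\,dx_3.
\]
Integrating over the other coordinates and adding the cases $j=1,2$, we get $\int_{\Si}Y^2|f|^2dz\ll\int_{\Si}|\nabla f|^2dz$. The lemma follows from \eqref{eq:Siegel} and \eqref{eq:energy}.
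\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:average}]
Since $Y\leq T+Y^2/T$, Lemma \ref{lemma:height} and \eqref{eq:Siegel} give $\int_{\Si}Y|f|^2dz\ll T\|f\|^2$. Now multiply the bound of Lemma \ref{lemma:count} by $|f|^2$, integrate over $\Si$, and use \eqref{eq:Siegel} again.
\end{proof}

\section{Completion of the proof}
A matrix and its transpose have the same operator norm, so Theorem \ref{thm:main} is equivalent to the bound
\begin{equation}
\label{eq:dual}
S:=\sum_{m^2n\leq N}\Big|\sum_{F\in\F}b_F\,\omega_F^{-1/2}\lambda_F(m,n)\Big|^2\ll(T^3+N+T^2N^{2/3})\,|{\bf b}|^2
\end{equation}
for all complex numbers $b_F$. With $D$ and $\psi$ as in Lemma \ref{lemma:test}, define $c_F$ and $f$ by
\[
c_F\int W_F\overline{\psi}\,d^*y=b_F\,\omega_F^{-1/2},\qquad f=\sum_{F\in\F}c_FF.
\]
Orthogonality, \eqref{eq:test} and Lemma \ref{lemma:norm} show that $\|f\|^2=\sum_F|c_F|^2\|F\|^2\ll|{\bf b}|^2$. The inner sum in \eqref{eq:dual} is the integral of $\sum_Fc_F\lambda_F(m,n)W_F$ against $\overline{\psi}$, so Cauchy's inequality and \eqref{eq:test} give
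\[
S\ll T^3\sum_{m^2n\leq N}\int_{\det y\geq D}\Big|\sum_{F\in\F}c_F\lambda_F(m,n)W_F(y)\Big|^2d^*y.
\]
Let $R=(N/D)^{1/3}\asymp N^{1/3}/T$, and let $\phi$ be the indicator function of $[R^{-3},\infty)$. Then $\phi(\det y/(m^2n))=1$ throughout the range above, and the sum over $v$ in \eqref{eq:unfold} is $E_R(z)$. By positivity, Lemma \ref{lemma:unfold} and Proposition \ref{prop:average},
\[
S\ll T^3\int_X|f|^2E_R\,dz\ll T^3(1+TR^2+R^3)\|f\|^2\ll(T^3+T^2N^{2/3}+N)\,|{\bf b}|^2.
\]
This proves Theorem \ref{thm:main}, and with it Theorem \ref{thm:Young}. \qed

\section{Loose ends}
We close with three questions that are not addressed above.
\begin{enumerate}
\item Is the term $T^2N^{2/3}$ in \eqref{eq:main} necessary? Dunn and Radziwi{\l}{\l} \cite{DR} showed under GRH that its counterpart in the cubic large sieve cannot be removed; see also \cite{dFDH}.
\item For a box of sidelength $V$, a covering by unit boxes multiplies \eqref{eq:main} by $V^2$. Can the factor $V^2$ be removed from the term $N$ by using many test functions $\psi$ at once?
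\item Stade's formula, the unfolding and Poincar\'e's inequality are all available on $SL_n(\mz)$. How close to the truth is the large sieve inequality that they give for $n\geq 4$?
\end{enumerate}

\end{document}
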